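\documentclass[12pt]{amsart}
\usepackage[text={425pt,650pt},centering]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\ep}{\varepsilon}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\spt}{spt}

\newtheorem{theo}{Theorem}[section]
\newtheorem{defin}{Definition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{quest}{Question}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Effective Hamiltonians and distributions of potentials]{The Effective Hamiltonian Determines the Distribution of a Smooth Periodic Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in every dimension, the effective Hamiltonian of $\frac12|p|^2+V(x)$ determines the distribution of a smooth periodic potential $V$. This confirms a conjecture of Luo, Tran and Yu. The same holds for a large class of non-quadratic Hamiltonians, which need not be convex. For potentials that are only continuous we recover the $L^2$ norm, with or without viscosity.
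\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting of the inverse problem}

Let $n\geq2$ and $\T^n=\R^n/\Z^n$. Let $H\in C(\R^n)$ be coercive and let $V\in C(\T^n)$. By a theorem of Lions, Papanicolaou and Varadhan \cite{LPV}, the viscosity solutions of
\[
u^\ep_t+H(Du^\ep)+V\left(\frac x\ep\right)=0\quad\text{in }\R^n\times(0,\infty)
\]
with fixed bounded and uniformly continuous initial data converge, as $\ep\to0$, to a solution of $u_t+\ol H(Du)=0$. The value $\ol H(p)$ of the effective Hamiltonian is the only constant for which the cell problem
\begin{equation}\label{cell}
H(p+Dv)+V(x)=\ol H(p)\quad\text{in }\T^n
\end{equation}
has a viscosity solution.

Luo, Tran and Yu \cite{LTY} asked what $\ol H$ reveals about $V$. Fix $H$, and write $\ol H_1,\ol H_2$ for the effective Hamiltonians of two potentials $V_1,V_2$. The potentials have the \emph{same distribution} if
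\[
\int_{\T^n}f(V_1)\,dx=\int_{\T^n}f(V_2)\,dx\quad\text{for all }f\in C(\R).
\]

\begin{quest}\label{q}
Does $\ol H_1\equiv\ol H_2$ imply that $V_1$ and $V_2$ have the same distribution?
\end{quest}

A positive answer, under reasonable assumptions, was conjectured in \cite[Remark 1.1]{LTY}. In one dimension it was proved there for a class of superlinear Hamiltonians. In higher dimensions, for $H(p)=\frac12|p|^2$ and smooth potentials, \cite[Theorem 1.2]{LTY} shows that the means agree. It also shows that the $L^2$ norms agree, provided that the Fourier coefficients satisfy
\begin{equation}\label{decay}
\sum_{k\in\Z^n}\big(|\widehat V_1(k)|^2+|\widehat V_2(k)|^2\big)e^{|k|^{n+\tau}}<\infty\quad\text{for some }\tau>0.
\end{equation}
Tran and Yu \cite{TY} later classified the pairs with $\ol H_1\equiv\ol H_2$ among trigonometric polynomials with at most three mutually non-parallel modes. This settled the conjecture for those potentials, and they left the case of more modes open. We are not aware of further progress on Question \ref{q}.

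\subsection{Main Results}

\subsubsection{Quadratic Hamiltonian}

\begin{theo}\label{m1}
Let $H(p)=\frac12|p|^2$ and $V_1,V_2\in C^\infty(\T^n)$. Then
\[
\ol H_1\equiv\ol H_2\quad\Rightarrow\quad\text{$V_1$ and $V_2$ have the same distribution.}
\]
\end{theo}

In particular, all $L^q$ norms and the minimum of the potential are determined by $\ol H$.

\subsubsection{General Hamiltonians}

By a \emph{Minkowski norm} we mean a positively $1$-homogeneous function $N$ on $\R^n$ which, away from the origin, is positive and smooth and satisfies $D^2(N^2)>0$. It need not be even.

\begin{defin}\label{reg}
A coercive $H\in C(\R^n)$ is \emph{regular at infinity} if there are a Minkowski norm $N$, constants $E_0,\sigma>0$, and $w\in C^\infty([E_0,\infty)\times S^{n-1})$ such that
\begin{itemize}
\item[(a)] for $E\geq E_0$, $t\geq0$ and $\theta\in S^{n-1}$, the numbers $H(t\theta)-E$ and $tN(\theta)-e^{w(E,\theta)}$ have the same sign (positive, zero or negative);
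\item[(b)] each derivative of $w$ of positive order is $O(E^{-\sigma})$, uniformly in $\theta$.
\end{itemize}
\end{defin}

For such $H$, the volume $\Omega(E)=|\{p:H(p)\leq E\}|$ is smooth for $E\geq E_0$.

\begin{theo}\label{m2}
Let $H$ be regular at infinity and $V_1,V_2\in C^\infty(\T^n)$. Assume that $\ol H_1=\ol H_2$ outside some ball.
\begin{itemize}
\item[(1)] For every $M\in\N$, as $E\to\infty$,
\[
\int_{\T^n}\Omega(E-V_1)\,dx-\int_{\T^n}\Omega(E-V_2)\,dx=O\big(E^{-M}\Omega(E)\big).
\]
\item[(2)] Suppose that for every $m\geq1$ there is $M_m\in\N$ such that
\begin{equation}\label{nondeg}
|\Omega^{(m)}(E)|\geq E^{-M_m}\Omega(E)\ \text{ for large $E$},\qquad\lim_{E\to\infty}\frac{\Omega^{(m+1)}(E)}{\Omega^{(m)}(E)}=0.
\end{equation}
Then $V_1$ and $V_2$ have the same distribution.
\end{itemize}
\end{theo}

Condition \eqref{nondeg} is modelled on the strong superlinearity condition of \cite{LTY}, with $\Omega$ in place of the inverse of $H$. Part (2) applies when $H$ agrees outside a ball with one of
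\[
e^{N(p)},\qquad(c+N(p))^\gamma\ \ (c>0,\ \gamma>1),\qquad N(p)^\gamma\ \ (\gamma>0,\ n/\gamma\notin\N).
\]
In these examples $w$ depends only on $E$. The function $\Omega$ is a multiple of $(\log E)^n$ in the first case. In the other two it is a finite sum of powers of $E$, not all of them integer powers. Inside the ball, $H$ is an arbitrary continuous function.

Both theorems come from the following estimate. For $W\in C(\T^n\times S^{n-1})$, extended to be $0$-homogeneous in $p$, put $F(x,p)=e^{W(x,p)}N(p)$. Let $\ol F$ be the effective Hamiltonian of $F$, and let
\[
\Vol(F)=|\{(x,p)\in\T^n\times\R^n:F(x,p)\leq1\}|.
\]

\begin{theo}\label{m3}
For every Minkowski norm $N$ and every $M\in\N$ there are $r\in\N$ and $C>0$ with the following property. If $F_i=e^{W_i}N$ for $i=1,2$, and $\ep=\max_i\|W_i\|_{C^r(\T^n\times S^{n-1})}\leq1$, then
\[
|\Vol(F_1)-\Vol(F_2)|\leq C\Big(\ep^M+\max_{S^{n-1}}|\ol F_1-\ol F_2|^{1/2}\Big).
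\]
\end{theo}

In geometric terms, the stable norm of a nearly flat Finsler torus determines its Holmes--Thompson volume to infinite order.

\begin{rmk}
We use the classical Lindstedt series for $\ol F$. The first few terms of such series were applied to inverse problems in \cite{LTY,JTY,TY}. The coefficients have poles along the resonant hyperplanes, which are dense, so they cannot be integrated in $p$. We give the frequency a small imaginary part and show that the regularized integrals are the Taylor coefficients of the volume (Lemma \ref{liouville}). A Hardy space estimate then shows that these integrals are controlled by the values at real frequencies (Lemma \ref{hardy}).

Complex frequencies have a long history in small divisor problems. Uniqueness theorems for the resulting functions are due to Marmi and Sauzin \cite{MS}. For Mather's $\beta$-function of analytic twist maps, see Carminati, Marmi, Sauzin and Sorrentino \cite{CMSS} and Fierobe, Kaloshin and Trujillo \cite{FKT}. Lemma \ref{hardy} is a quantitative statement in the same spirit, for smooth data.

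The relation between stable norm and volume was studied by Burago and Ivanov \cite{BI}. Marques, Neves and Sun \cite{MNS} proved that a Riemannian metric which is close to a flat one and has the same stable norm is isometric to it. In Theorem \ref{m3}, neither metric has to be flat.
\end{rmk}

\subsubsection{Continuous potentials and the viscous case}

For $d\geq0$ and $V\in C(\T^n)$, let $\ol H^d[V]$ be defined by the cell problem
\begin{equation}\label{vcell}
-d\Delta v+\tfrac12|p+Dv|^2+V(x)=\ol H^d[V](p)\quad\text{in }\T^n.
\end{equation}
For $Q\in\R^n\setminus\{0\}$, set
\[
V^Q(x)=\lim_{T\to\infty}\frac1T\int_0^TV(x+tQ)\,dt.
\]
The limit is uniform in $x$, and $V^Q$ retains exactly the Fourier modes $k$ of $V$ with $k\cdot Q=0$. Such reduced potentials were used by Eskin, Ralston and Trubowitz \cite{ERT} in the isospectral problem for periodic Schr\"odinger operators.

\begin{theo}\label{m4}
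Let $d\geq0$ and $V_1,V_2\in C(\T^n)$. Assume that $\ol H^d[V_1]=\ol H^d[V_2]$ outside some ball. Then
\begin{itemize}
\item[(1)] $\ol H^d[V_1^Q]\equiv\ol H^d[V_2^Q]$ for every $Q\neq0$;
\item[(2)] $\displaystyle\int_{\T^n}V_1\,dx=\int_{\T^n}V_2\,dx$ and $\displaystyle\int_{\T^n}V_1^2\,dx=\int_{\T^n}V_2^2\,dx$.
\end{itemize}
\end{theo}

Thus both \eqref{decay} and smoothness can be dropped from the $L^2$ results of \cite[Theorems 1.2 and 1.6]{LTY}. For $d>0$ the analogue of Theorem \ref{m1} is false, because of the KdV flow \cite[Remark 4.1]{LTY}. For $d=0$ and smooth potentials, part (1) and Theorem \ref{m1} show that $V_1^Q$ and $V_2^Q$ have the same distribution for every $Q$.

\begin{rmk}
Two cases of Question \ref{q} are not settled here. First, we do not know whether Theorem \ref{m1} holds for all continuous potentials. For these we obtain only the first two moments. The proof of Theorem \ref{m1} gives the first $m$ moments for potentials of class $C^r$, with $r$ depending on $n$ and $m$. Second, if $H=N^\gamma$ and $n/\gamma\in\N$, then $\Omega$ is a polynomial, and Theorem \ref{m2}(1) gives only the first $n/\gamma$ moments. We overcome this for $\frac12|p|^2$, but not in general.
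\end{rmk}

\medskip

\noindent{\bf Outline of the paper.} In Section 2 we deduce Theorems \ref{m1} and \ref{m2} from Theorem \ref{m3}, which is proved in Section 3. Section 4 contains the proof of Theorem \ref{m4} and does not depend on Section 3.

\section{Recovery of the distribution}

We use the following standard facts \cite{LPV,T}. The cell problem is solvable for every continuous Hamiltonian $F(x,p)$ that is periodic in $x$ and coercive in $p$. If a Lipschitz periodic function $\phi$ satisfies
\begin{equation}\label{comp}
c_1\leq F(x,p+D\phi)\leq c_2\ \text{ in the viscosity sense,}\quad\text{then}\quad c_1\leq\ol F(p)\leq c_2.
\end{equation}
The analogous statements hold for \eqref{vcell}. In particular, the effective Hamiltonian is $1$-Lipschitz in the potential with respect to the uniform norm. For $F=e^WN$, the function $\ol F$ is positively $1$-homogeneous, depends continuously on $W$, and satisfies $e^{\min W}N\leq\ol F\leq e^{\max W}N$.

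\begin{proof}[{\bf Proof of Theorem \ref{m2} (Part 1)}]
Fix $\theta_0\in S^{n-1}$. For large $E$, set
\[
\rho=e^{w(E,\theta_0)},\qquad W_i(x,\theta)=w(E,\theta_0)-w(E-V_i(x),\theta),\qquad F_i=e^{W_i}N.
\]
Since $S^{n-1}$ is connected, Definition \ref{reg}(b) gives $\|W_i\|_{C^r}\leq C_rE^{-\sigma}$ for every $r$.

By Definition \ref{reg}(a), the functions $H(p)+V_i(x)-E$ and $F_i(x,p)-\rho$ have the same sign everywhere. Hence the equations $H(p+Dv)+V_i=E$ and $F_i(x,p+Dv)=\rho$ have the same viscosity solutions, and
\[
\{\ol H_i=E\}=\{\ol F_i=\rho\}.
\]
As $|\ol H_i-H|\leq\|V_i\|_\infty$, these level sets lie outside any given ball once $E$ is large. They therefore coincide for $i=1,2$, and homogeneity gives $\ol F_1\equiv\ol F_2$.

The same sign relation gives
\[
\int_{\T^n}\Omega(E-V_i)\,dx=|\{F_i\leq\rho\}|=\rho^n\Vol(F_i).
\]
Moreover $\rho^n\leq C\Omega(E)$, because the oscillation of $w(E,\cdot)$ is bounded. The claim follows from Theorem \ref{m3}, applied with an exponent at least $M/\sigma$.
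\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{m2} (Part 2)}]
Let $m\geq1$, and suppose that $\int V_1^j=\int V_2^j$ for all $j<m$. Put $B=\max_i\|V_i\|_\infty$. By Taylor's formula, the difference in part (1) equals
\[
\frac{(-1)^m}{m!}\,\Omega^{(m)}(E)\int_{\T^n}(V_1^m-V_2^m)\,dx+O\Big(\sup_{|t|\leq B}|\Omega^{(m+1)}(E+t)|\Big).
\]
By \eqref{nondeg}, the derivative of $\log|\Omega^{(m)}|$ tends to zero. So $\Omega^{(m)}(E+t)/\Omega^{(m)}(E)\to1$ uniformly for $|t|\leq B$, and the remainder is $o(|\Omega^{(m)}(E)|)$. By part (1) with $M=M_m+1$, the whole expression is also $o(|\Omega^{(m)}(E)|)$. Hence $\int V_1^m=\int V_2^m$.

By induction all moments agree, and the Weierstrass approximation theorem completes the proof.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{m1}}]
The Hamiltonian $\frac12|p|^2$ is regular at infinity, with $N(p)=|p|$ and $w=\frac12\log(2E)$. Here $\Omega(E)=c_nE^{n/2}$. If $n$ is odd, then \eqref{nondeg} holds and Theorem \ref{m2} applies.

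If $n$ is even, regard $V_i$ as a function on $\T^{n+1}$ that does not depend on $x_{n+1}$. Using the solutions of \eqref{cell}, we see that its effective Hamiltonian at $(p,p_{n+1})$ is $\ol H_i(p)+\frac12p_{n+1}^2$. This is the same for $i=1,2$, so the odd-dimensional case gives the conclusion.
\end{proof}

\section{The volume estimate}

\subsection{Series with small divisors}

Let $K=\log N$. The Legendre map $\xi=D(N^2/2)$ is a diffeomorphism of $\R^n\setminus\{0\}$. Define $N^*$ by $N^*(\xi(p))=N(p)$. Then $DK$ is the composition of the Legendre map with the involution $\xi\mapsto\xi/N^*(\xi)^2$. Thus $p\mapsto DK(p)$ is also a diffeomorphism of $\R^n\setminus\{0\}$.

Fix a real $\chi\in C_c^\infty(\R)$ with $n\int\chi(t)e^{nt}\,dt=1$. Since $|\{F\leq e^t\}|=e^{nt}\Vol(F)$, we have
\begin{equation}\label{volchi}
\Vol(e^WN)=\int_{\T^n}\int_{\R^n}\chi\big(K(p)+W(x,p)\big)\,dp\,dx.
\end{equation}
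Fix a closed annulus $A\subset\R^n\setminus\{0\}$ whose interior contains $\spt(\chi\circ K)$. Fix also a unit vector $\eta$ such that, for some $c>0$,
\begin{equation}\label{dioph}
|k\cdot\eta|\geq c|k|^{-n}\quad\text{for all }k\in\Z^n\setminus\{0\}.
\end{equation}
Almost every unit vector has this property. Finally, set
\[
\Lambda(p)=1+\sum_{k\neq0}\frac{1}{|k|^{4n}\,|k\cdot DK(p)|}.
\]
We will see in \eqref{Lambda} that $\Lambda$ is finite almost everywhere.

\begin{defin}
An \emph{admissible series} is a countable sum
\[
g(x,p,\zeta)=\sum_\nu\frac{f_\nu(p)\,e^{2\pi ik_{\nu0}\cdot x}}{(k_{\nu1}\cdot\zeta)\cdots(k_{\nu\ell_\nu}\cdot\zeta)},
\]
where $f_\nu\in C^\infty(A;\C)$, $k_{\nu j}\in\Z^n$, $k_{\nu j}\neq0$ for $j\geq1$, and $0\leq\ell_\nu\leq\ell$ for some $\ell$, such that
\begin{equation}\label{sums}
\sum_\nu\Big(\|f_\nu\|_{C^L(A)}\prod_{j=0}^{\ell_\nu}(1+|k_{\nu j}|)^L\Big)^s<\infty\quad\text{for all }L\in\N,\ s\in(0,1].
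\end{equation}
A family of admissible series is \emph{bounded} if $\ell$ and each of the sums \eqref{sums} are bounded over the family.
\end{defin}

For $\tau\geq0$ we write
\[
g^\tau(x,p)=g\big(x,p,DK(p)+i\tau\eta\big).
\]
If $\tau>0$, then $g^\tau$ is smooth on $\T^n\times A$ by \eqref{dioph}. If $\Lambda(p)<\infty$, then $g^0(\cdot,p)$ is smooth on $\T^n$, and
\begin{equation}\label{g0}
\|g^0(\cdot,p)\|_{C^1(\T^n)}\leq C\Lambda(p)^\ell.
\end{equation}

A smooth function on $\T^n\times A$ defines an admissible series through its Fourier expansion in $x$. The following operations, performed term by term, preserve admissibility and boundedness:
\begin{itemize}
\item sums, products and derivatives in $x$;
\item the average $[g]$, which keeps the terms with $k_{\nu0}=0$;
\item the operator $\mathcal T$, which deletes those terms and divides the others by $2\pi ik_{\nu0}\cdot\zeta$, so that $\zeta\cdot D_x\mathcal Tg=g-[g]$;
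\item the total derivative $D_p$, computed with the rule $D_p(k\cdot\zeta)=D^2K(p)k$, so that $(D_pg)^\tau=D_p(g^\tau)$ for $\tau>0$.
\end{itemize}
Indeed, the quantities in parentheses in \eqref{sums} are submultiplicative up to a constant, and each of the linear operations costs only an increase of $L$ and $\ell$.

We call $g$ \emph{localized} if all $f_\nu$ vanish outside $\spt(\chi\circ K)$. For localized $g$ we define
\[
\langle g\rangle=\lim_{\tau\to0^+}\int_{\T^n}\int_Ag^\tau(x,p)\,dp\,dx.
\]
The limit exists by Lemma \ref{hardy} below.

\subsection{Proof of Theorem \ref{m3}}

\begin{proof}
{\bf Step 1: Reduction.} It suffices to prove the estimate for
\[
F_i=e^{\ep W_i}N,\qquad0<\ep\leq1,\qquad W_i\in\mathcal B,
\]
where $\mathcal B$ is any bounded subset of $C^\infty(\T^n\times S^{n-1})$ and $C$ may depend on $\mathcal B$. To see this, suppose that the theorem fails for some $M$. Then for each $r$ there is a pair violating it with $C=r$, and by approximation we may take this pair smooth. Divide the $r$-th pair by the larger of its two $C^r$ norms. The resulting functions form a bounded subset of $C^\infty$, for which the reduced statement fails.

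From now on, constants may depend on $N$, $M$ and $\mathcal B$, but not on $\ep$ or on the choice of $W\in\mathcal B$.

\medskip

\noindent{\bf Step 2: The formal solution.} We work with formal power series in $\ep$. A smooth function evaluated at $p+\ep u_1+\ep^2u_2+\cdots$ is understood through its Taylor series at the real point $p$. This makes sense for complex $u_j$.

Let $W\in\mathcal B$. We define admissible series $v_m,a_m$ for $m\geq1$ recursively. Let $R_m$ be the coefficient of $\ep^m$ in
\[
K\Big(p+\sum_{1\leq j<m}\ep^jD_xv_j\Big)+\ep W\Big(x,p+\sum_{1\leq j<m}\ep^jD_xv_j\Big),
\]
and set $a_m=[R_m]$ and $v_m=-\mathcal TR_m$. Since $R_m$ is a polynomial in $D_xv_1,\dots,D_xv_{m-1}$ with smooth coefficients, these series are admissible, and
\[
\zeta\cdot D_xv_m+R_m=a_m.
\]
Put $v=\sum_{m\geq1}\ep^mv_m$ and $a=\sum_{m\geq1}\ep^ma_m$. Substituting $\zeta=DK(p)+i\tau\eta$ gives
\begin{equation}\label{formal}
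K(p+D_xv^\tau)+\ep W(x,p+D_xv^\tau)=K(p)+a^\tau-i\tau\eta\cdot D_xv^\tau.
\end{equation}
Define $b_m$ by
\begin{equation}\label{bm}
\chi\big(K(p)+a\big)=\sum_{m\geq0}\ep^mb_m.
\end{equation}
Each $b_m$ is localized and independent of $x$. For fixed $m$, the series $v_m,a_m,b_m$ form bounded families as $W$ ranges over $\mathcal B$.

\medskip

\noindent{\bf Step 3: Comparison with $\ol F$.} Let $F=e^{\ep W}N$, and let $\ell$ bound the number of divisors in $v_m,a_m,b_m$ for $m\leq2M$. We claim that, for $p\in A$ with $\Lambda(p)<\infty$,
\begin{equation}\label{true}
\Big|\chi\big(\log\ol F(p)\big)-\sum_{m=0}^{2M}\ep^mb_m^0(p)\Big|\leq C\vartheta^{2M+1},\qquad\vartheta=\ep\Lambda(p)^\ell.
\end{equation}

The functions $v_m^0(\cdot,p)$ and the numbers $a_m^0(p)$ are real. This follows by induction, since $DK(p)\cdot D_xv_m^0=a_m^0-R_m^0$ has only one solution with mean zero. By \eqref{g0},
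\[
\ep^m\big(|D_xv_m^0|+|a_m^0|+|b_m^0|\big)\leq C\vartheta^m\quad\text{for }1\leq m\leq2M.
\]
If $\vartheta$ exceeds a fixed small constant, \eqref{true} follows from this and the boundedness of $\chi$. Otherwise, let $\phi=\sum_{m=1}^{2M}\ep^mv_m^0(\cdot,p)$. Then $|D\phi|\leq C\vartheta$, so $p+D\phi$ stays away from the origin. Taylor's formula and \eqref{formal} with $\tau=0$ give, uniformly in $x$,
\[
\log F(x,p+D\phi)=K(p)+\sum_{m=1}^{2M}\ep^ma_m^0(p)+O(\vartheta^{2M+1}).
\]
By \eqref{comp}, the same expansion holds for $\log\ol F(p)$. Applying $\chi$ and expanding once more yields \eqref{true}.

\medskip

\noindent{\bf Step 4: Conclusion.} Let $b_{m,i}$ be the series associated with $W_i$, and set
\[
g=\sum_{m=0}^{2M}\ep^m(b_{m,1}-b_{m,2}),\qquad\delta=\ep^{2M+1}+\max_{S^{n-1}}|\ol F_1-\ol F_2|.
\]
As $\ep$, $W_1$ and $W_2$ vary, $g$ stays in a bounded family. The function $\log\ol F_1-\log\ol F_2$ is $0$-homogeneous and is bounded by $C\delta$. Hence \eqref{true} gives
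\[
|g^0|\leq C\delta\Lambda^{\ell(2M+1)}\quad\text{a.e. in }A,
\]
and Lemma \ref{hardy}(2) below implies $|\langle g\rangle|\leq C\delta^{1/2}$.

On the other hand, expand \eqref{volchi} in $\ep$ and use Lemma \ref{liouville} below. This gives
\[
\Vol(F_i)=\sum_{m=0}^{2M}\ep^m\langle b_{m,i}\rangle+O(\ep^{2M+1}).
\]
Therefore $|\Vol(F_1)-\Vol(F_2)|\leq C\delta^{1/2}$, which proves the theorem.
\end{proof}

\subsection{The regularized integral}

We recall some facts about the Hardy space $H^s$ of the upper half-plane, $0<s<1$; see \cite[Chapter II]{G}. It is complete, and every $G\in H^s$ has boundary values almost everywhere, with
\[
\sup_{y>0}\int_\R|G(t+iy)|^s\,dt=\int_\R|G(t)|^s\,dt=:\|G\|_s^s,\qquad|G(t+iy)|\leq C_sy^{-1/s}\|G\|_s.
\]
Writing $|G|=|G|^{1-s}|G|^s$, we obtain
\begin{equation}\label{Hs}
\int_\R|G(t+iy)|\,dt\leq C_sy^{1-1/s}\|G\|_s.
\end{equation}

\begin{lem}\label{hardy}
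Let $g$ belong to a bounded family of localized admissible series.
\begin{itemize}
\item[(1)] The limit $\langle g\rangle$ exists and is bounded over the family.
\item[(2)] Let $\kappa\geq0$ and $\delta>0$. If $g$ is independent of $x$ and $|g^0|\leq\delta\Lambda^\kappa$ a.e. in $A$, then $|\langle g\rangle|\leq C\delta^{1/2}$. The constant $C$ depends only on $\kappa$ and the family.
\end{itemize}
\end{lem}

\begin{proof}
{\bf Step 1: Restriction to lines.} After integrating in $x$, we may assume that $g$ is independent of $x$. Change variables to $\omega=DK(p)$, absorb the Jacobian into the $f_\nu$, and extend these by zero. We now regard $g^\tau$ and $\Lambda$ as functions of $\omega$.

Write $\omega=\omega'+t\eta$ with $\omega'\perp\eta$. Only a bounded range $|\omega'|,|t|<T$ contributes. We have
\[
k\cdot(\omega+i\tau\eta)=(k\cdot\eta)(t+i\tau-t_k),\qquad t_k=-\frac{k\cdot\omega'}{k\cdot\eta}\in\R.
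\]
So, for fixed $\omega'$,
\[
g^\tau=\sum_\nu\frac{\varphi_\nu(t)}{P_\nu(t+i\tau)},
\]
where $P_\nu$ is a monic polynomial of degree at most $\ell$ with real zeros, and $\varphi_\nu\in C_c^\infty((-T,T))$. By \eqref{dioph} and \eqref{sums},
\begin{equation}\label{phisum}
\sum_\nu\|\varphi_\nu\|_{C^L}^s\leq C_{L,s}\quad\text{for all }L\in\N,\ s\in(0,1].
\end{equation}
Also by \eqref{dioph},
\begin{equation}\label{Lambda}
\int_{-T}^T\Lambda^{1/2}\,dt\leq2T+\sum_{k\neq0}\frac{1}{|k|^{2n}|k\cdot\eta|^{1/2}}\int_{-T}^T\frac{dt}{|t-t_k|^{1/2}}\leq C.
\end{equation}
These bounds, and all those below, are uniform in $\omega'$.

\medskip

\noindent{\bf Step 2: Proof of (1).} Write $\widehat\varphi(\xi)=\int\varphi(t)e^{-it\xi}\,dt$. For real $t_0$ and $\operatorname{Im}z>0$, we have $(z-t_0)^{-1}=-i\int_0^\infty e^{i\xi(z-t_0)}\,d\xi$. By convolution, a monic polynomial $P$ of degree $j\geq1$ with real zeros satisfies
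\begin{equation}\label{qP}
\frac1{P(z)}=\int_0^\infty e^{i\xi z}q_P(\xi)\,d\xi,\qquad|q_P(\xi)|\leq\xi^{j-1}.
\end{equation}
Thus, for every Schwartz function $\varphi$, as $\tau\to0^+$,
\[
\int_\R\frac{\varphi(t)}{P(t+i\tau)}\,dt=\int_0^\infty\widehat\varphi(-\xi)e^{-\tau\xi}q_P(\xi)\,d\xi\ \longrightarrow\ I_P(\varphi):=\int_0^\infty\widehat\varphi(-\xi)q_P(\xi)\,d\xi.
\]
For $P=1$ we put $I_P(\varphi)=\widehat\varphi(0)$. If $\deg P\leq\ell$, all these quantities are bounded by
\begin{equation}\label{IP}
C\sup_\xi(1+|\xi|)^{\ell+1}|\widehat\varphi(\xi)|.
\end{equation}
By \eqref{phisum} and dominated convergence, $\langle g\rangle$ exists, is bounded, and equals
\[
\int_{|\omega'|<T}S(\omega')\,d\omega',\qquad\text{where }S=\sum_\nu I_{P_\nu}(\varphi_\nu).
\]

\medskip

\noindent{\bf Step 3: Proof of (2).} By (1) we may assume $\delta\leq1$. It suffices to show that $|S|\leq C\delta^{1/2}$ for almost every $\omega'$. Fix $s\in(0,1)$ with $s\max\{\ell,\kappa\}\leq\frac12$. By the hypothesis and \eqref{Lambda}, on almost every line,
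\begin{equation}\label{small}
\int_\R|g^0|^s\,dt\leq C\delta^s.
\end{equation}
Moreover $|P_\nu(t)|^{-s}\leq1+\sum_j|t-t_j|^{-1/2}$, where the $t_j$ are the zeros of $P_\nu$. Hence
\begin{equation}\label{Pint}
\int_\R(1+|t|)^{-2}|P_\nu(t)|^{-s}\,dt\leq C.
\end{equation}

Let $\lambda=\delta^{-s/2}\geq1$, and fix $\beta\in C_c^\infty((-1,1))$ equal to $1$ near $0$. Split
\[
\varphi_\nu=\varphi_\nu^\lambda+\psi_\nu,\qquad\widehat{\varphi_\nu^\lambda}(\xi)=\beta(\xi/\lambda)\widehat{\varphi_\nu}(\xi).
\]
The function $\widehat{\varphi_\nu}$ and its derivatives decay faster than any power, and $\widehat{\psi_\nu}$ is supported in $|\xi|\geq c\lambda$. Since $\lambda^{-2/s}=\delta$, there is $L=L(s,\ell)$ such that
\[
\sup_t(1+|t|)^{2/s}|\psi_\nu(t)|+\sup_\xi(1+|\xi|)^{\ell+1}|\widehat{\psi_\nu}(\xi)|\leq C\delta\|\varphi_\nu\|_{C^L}.
\]
Together with \eqref{phisum}, \eqref{IP} and \eqref{Pint}, this gives
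\begin{equation}\label{tails}
\sum_\nu\int_\R\Big|\frac{\psi_\nu}{P_\nu}\Big|^s\,dt\leq C\delta^s,\qquad\sum_\nu|I_{P_\nu}(\psi_\nu)|\leq C\delta.
\end{equation}

The function $e^{i\lambda z}\varphi_\nu^\lambda(z)$ is entire, and on the real line its Fourier transform is smooth and supported in $[0,2\lambda]$. It therefore decays faster than any power of $|z|$ in the closed upper half-plane. Since $|P_\nu(t+iy)|\geq|P_\nu(t)|$, each term of
\[
G(z)=\sum_\nu\frac{e^{i\lambda z}\varphi_\nu^\lambda(z)}{P_\nu(z)}
\]
belongs to $H^s$. By \eqref{phisum}, \eqref{Pint} and \eqref{tails}, the $s$-th powers of their norms are summable. So the series converges in $H^s$, and the boundary values of $G$ are $e^{i\lambda t}\big(g^0-\sum_\nu\psi_\nu/P_\nu\big)$. By \eqref{small} and \eqref{tails},
\[
\|G\|_s\leq C\delta.
\]

For $y>0$, Cauchy's theorem gives $\int\varphi_\nu^\lambda(t+iy)e^{i\xi(t+iy)}\,dt=\widehat{\varphi_\nu^\lambda}(-\xi)$. By \eqref{qP}, it follows that
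\[
I_{P_\nu}(\varphi_\nu^\lambda)=\int_\R\frac{\varphi_\nu^\lambda(t+iy)}{P_\nu(t+iy)}\,dt.
\]
Take $y=1/\lambda$ and sum over $\nu$. By \eqref{Hs}, the series for $G$ converges in $L^1$ on this line, and
\[
\Big|\sum_\nu I_{P_\nu}(\varphi_\nu^\lambda)\Big|\leq e\int_\R|G(t+i/\lambda)|\,dt\leq C\lambda^{1/s}\delta=C\delta^{1/2}.
\]
Adding the second bound in \eqref{tails}, we obtain $|S|\leq C\delta^{1/2}$.
\end{proof}

The last lemma is a formal version of Liouville's theorem on phase volume.

\begin{lem}\label{liouville}
The series $b_m$ defined in \eqref{bm} satisfy
\[
\langle b_m\rangle=\frac1{m!}\int_{\T^n}\int_A\chi^{(m)}(K(p))\,W(x,p)^m\,dp\,dx.
\]
\end{lem}

\begin{proof}
We need two identities between formal power series. Let $u=\sum_{j\geq1}\ep^ju_j$. If $u_j\in C^\infty(A;\C^n)$ and $\Phi$ is smooth with support in the interior of $A$, then
\begin{equation}\label{cv1}
\int_A\Phi(p+u)\det(I+Du)\,dp=\int_A\Phi\,dp.
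\end{equation}
If $u_j\in C^\infty(\T^n;\C^n)$, then
\begin{equation}\label{cv2}
\int_{\T^n}\det(I+Du)\,dx=1.
\end{equation}
For a finite real sum $u$ and small $\ep$, both are instances of the change of variables formula. So they hold coefficientwise for real $u_j$. If we replace $u_j$ by $\operatorname{Re}u_j+z\operatorname{Im}u_j$, each coefficient becomes a polynomial in $z$. The identities hold for real $z$, and hence for $z=i$. By the same argument, the chain rule for formal Taylor series remains valid for complex $u_j$.

Fix $\tau>0$ and let $J=\det(I+D_pD_xv)$. For fixed $x$, apply \eqref{cv1} with $u=D_xv^\tau$ to each coefficient of
\[
\chi(K+\ep W)=\sum_{m\geq0}\frac{\ep^m}{m!}\chi^{(m)}(K)W^m.
\]
Integrating in $x$ and using \eqref{formal}, we get
\begin{equation}\label{both}
\sum_{m\geq0}\frac{\ep^m}{m!}\iint\chi^{(m)}(K)W^m\,dp\,dx=\iint\chi\big(K+a^\tau-i\tau\eta\cdot D_xv^\tau\big)J^\tau\,dp\,dx.
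\end{equation}
The coefficient of $\ep^m$ in the integrand on the right has the form $\sum_{j=0}^m\tau^jg_j^\tau$. Here the $g_j$ are localized admissible series that do not depend on $\tau$, and $g_0$ is the coefficient of $\ep^m$ in $\chi(K+a)J$.

By Lemma \ref{hardy}(1), the integrals of the terms with $j\geq1$ tend to zero as $\tau\to0^+$. For the remaining term, \eqref{cv2} with $u=D_pv^\tau(\cdot,p)$ gives $\int_{\T^n}J^\tau\,dx=1$. Since $a^\tau$ does not depend on $x$, we find
\[
\iint g_0^\tau\,dp\,dx=\int_Ab_m^\tau\,dp.
\]
Letting $\tau\to0^+$ in \eqref{both} completes the proof.
\end{proof}

\section{Continuous potentials and the viscous case}

\begin{proof}[{\bf Proof of Theorem \ref{m4} (Part 1)}]
It suffices to show that, for all $V\in C(\T^n)$ and $q\in\R^n$,
\begin{equation}\label{reduce}
\ol H^d[V^Q](q)=\lim_{\lambda\to\infty}\Big(\ol H^d[V](\lambda Q+q)-\tfrac12\lambda^2|Q|^2-\lambda Q\cdot q\Big).
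\end{equation}
The left side and the expression under the limit are $1$-Lipschitz in $V$ for the uniform norm. So we may assume that $V$ is a trigonometric polynomial. There is then a trigonometric polynomial $\phi$ with $Q\cdot D\phi=V^Q-V$.

The cell problem for $V^Q$ at $q$ has a Lipschitz solution $u$, smooth if $d>0$, which is invariant under translations along $Q$. Indeed, the periodic solution of
\[
\alpha u_\alpha-d\Delta u_\alpha+\tfrac12|q+Du_\alpha|^2+V^Q=0,\qquad\alpha>0,
\]
is unique and hence invariant, and $u$ can be taken as a subsequential limit of $u_\alpha-u_\alpha(0)$ as $\alpha\to0$.

All sub- and supergradients of $u$ are thus uniformly bounded and orthogonal to $Q$. Expanding the square, we see that $u_\lambda=u+\phi/\lambda$ satisfies
\[
-d\Delta u_\lambda+\tfrac12|\lambda Q+q+Du_\lambda|^2+V=\tfrac12\lambda^2|Q|^2+\lambda Q\cdot q+\ol H^d[V^Q](q)+O(\lambda^{-1})
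\]
in the viscosity sense. Now \eqref{reduce} follows from \eqref{comp} and its viscous analogue.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{m4} (Part 2)}]
Choose $Q$ orthogonal to no nonzero integer vector. Then $V_i^Q$ is the constant $\int V_i$, so the means agree by part (1). Subtracting this constant, we may assume that both means vanish.

Let $k\in\Z^n$ be primitive, and choose $Q\neq0$ with $Q^\perp\cap\Z^n=\Z k$. Almost every $Q\in k^\perp$ has this property. Then $V_i^Q(x)=f_{i,k}(k\cdot x)$, where $f_{i,k}\in C(\T)$ has mean zero and Fourier coefficients $\widehat V_i(jk)$, $j\in\Z$. Looking for solutions of the cell problem of the form $\phi(k\cdot x)/|k|$, we find that
\[
t\mapsto\ol H^d[V_i^Q](tk/|k|)
\]
is the one-dimensional effective Hamiltonian with potential $f_{i,k}$ and viscosity $d|k|$. By part (1), it is the same for $i=1,2$. Lemma \ref{oned} below gives $\int f_{1,k}^2=\int f_{2,k}^2$.

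Finally, Parseval's identity gives $\int V_i^2=\sum\int f_{i,k}^2$, where the sum is over primitive vectors $k$ up to sign. The conclusion follows.
\end{proof}

For smooth potentials the next lemma is essentially contained in \cite{LTY}.

\begin{lem}\label{oned}
Let $d\geq0$, let $f\in C(\T)$ have mean zero, and let $h$ be the effective Hamiltonian defined by $-d\phi''+\frac12(t+\phi')^2+f=h(t)$ in $\T$. Then
\[
\lim_{t\to+\infty}t^2\big(h(t)-\tfrac12t^2\big)=\tfrac12\int_\T f^2\,dx.
\]
\end{lem}

\begin{proof}
Put $B=\|f\|_\infty$, $c=h(t)-\frac12t^2$ and $u=\phi'$. Then $|c|\leq B$, $\int u=0$, and
\[
-du'+tu+\tfrac12u^2+f=c,\qquad c=\tfrac12\int_\T u^2\,dx.
\]
So it suffices to show that $tu\to-f$ uniformly as $t\to+\infty$.

We first check that $|u|\leq4B/t$ for large $t$. If $d=0$, we may take $t+u=\sqrt{2(h(t)-f)}$. Then $u>-t$ and $|u|(t+u/2)=|c-f|\leq2B$, which gives the bound.

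If $d>0$, then $u\in C^1(\T)$. At any point where $u=-t$, we would have $du'=f-c-\frac12t^2<0$. A periodic function cannot cross a level in one direction only, so there is no such point. As $u$ has mean zero, $u>-t$ everywhere. At the extreme points of $u$ we again have $|u|(t+u/2)\leq2B$, and the bound follows.

Consequently $c=O(t^{-2})$, and $y=tu$ satisfies
\[
y-\frac dt\,y'=-f+O(t^{-2}).
\]
Since $y$ is periodic,
\[
y(x)=-\int_0^\infty e^{-z}f\Big(x+\frac{dz}{t}\Big)\,\mathrm dz+O(t^{-2}).
\]
This converges to $-f(x)$ uniformly, because $f$ is uniformly continuous.
\end{proof}

\end{document}
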